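\documentclass[11pt,reqno]{amsart}
\usepackage{amsfonts,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\PP}{{\mathcal P}}
\newcommand{\TT}{{\mathcal T}}
\newcommand{\C}{{\mathcal C}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\BB}{{\mathfrak B}}
\newcommand{\bde}{{\boldsymbol{\delta}}}
\newcommand{\al}{{\alpha}}
\newcommand{\g}{{\gamma}}
\newcommand{\sa}{{\sigma}}
\newcommand{\vep}{{\varepsilon}}
\newcommand{\vphi}{{\varphi}}
\newcommand{\iy}{{\infty}}

\begin{document}

\title[Limit Relations between Sharp Constants]
{A Short Proof of Limit Relations between Sharp Constants in Inequalities of Different Metrics}
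\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Sharp constants, Markov-Bernstein-Nikolskii type inequality, entire functions of exponential type, Levitan polynomials, weighted spaces.}
\subjclass[2020]{Primary 41A17, 41A44, Secondary 41A63, 30D15}

\begin{abstract}
We give a short proof of Ganzburg's limit relations between the sharp Markov-Bernstein-Nikolskii constants for polynomials on the ball, the sphere, and a weighted interval and the constants for entire functions of exponential type. All the relations come from one two-sided inequality, which also shows that the remainder is $O(1/n)$.
\end{abstract}
\maketitle

\section{Introduction}\label{S1}
\noindent
Ganzburg \cite{G2} showed that the sharp constants in several polynomial inequalities of different metrics converge, after normalization, to the sharp constants for entire functions of exponential type. In this paper we give a short proof of these relations for the whole range of their parameters, and we estimate the remainder.
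\medskip

\noindent\textbf{Notation.}
We write $|\cdot|$ for the Euclidean norm on $\R^m$ and $\CC^m$, and $\BB^m$ and $S^{m-1}$ for the unit ball and sphere of $\R^m$. The surface measure $dS$ on $S^{m-1}$ has total mass $\omega_m$. On $S^0=\{-1,1\}$ it is the counting measure. The space $L_{p,\mu}(\Omega)$ has the quasinorm $(\int_\Omega|f|^p\mu)^{1/p}$. For $p=\iy$ we use the unweighted uniform norm and put $1/p=0$.

Let $\PP_{n,m}$ be the set of complex polynomials of degree at most $n$ in $m$ variables. Let $E_{\sa,m}$ be the set of entire functions on $\CC^m$ that are $O(e^{(\sa+\vep)|z|})$ for every $\vep>0$. The even functions in $\PP_{n,1}$ and $E_{\sa,1}$ form the sets $\PP_{n,1,e}$ and $E_{\sa,1,e}$.

For a class $B$, a space $F$ of functions on $\Omega$, and an operator $D$, put
\[
\C_a(B,F,D):=\sup_{f\in B,\ 0<\|f\|_F<\iy}\frac{|Df(a)|}{\|f\|_F},
\qquad
\C(B,F,D):=\sup_{a\in\Omega}\C_a(B,F,D).
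\]
Our operators are the powers of order $N\in\Z_+=\{0,1,\ldots\}$ of the Laplacian $\Delta$, the Laplace-Beltrami operator $\bde$ on the sphere, and the Bessel and Gegenbauer operators
\[
Be_\nu=\frac{d^2}{dt^2}+\frac{2\nu+1}{t}\frac{d}{dt},\qquad
Ge_{\nu+1/2}=(1-u^2)\frac{d^2}{du^2}-(2\nu+2)u\frac{d}{du},\qquad \nu\ge-1/2.
\]
On even analytic functions, $Be_\nu$ is extended to $t=0$ by continuity. Three univariate constants occur throughout:
\begin{align*}
A_n(\nu)&:=\C_0\bigl(\PP_{n,1,e},\,L_{p,|t|^{2\nu+1}}([-1,1]),\,Be_\nu^N\bigr),\\
G_n(\nu)&:=\C_1\bigl(\PP_{n,1},\,L_{p,(1-u^2)^\nu}([-1,1]),\,Ge_{\nu+1/2}^N\bigr),\\
\LL(\nu)&:=\C_0\bigl(E_{1,1,e},\,L_{p,|t|^{2\nu+1}}(\R),\,Be_\nu^N\bigr).
\end{align*}
Constants denoted by $C$ or hidden in $O(\cdot)$ never depend on $n$.
\medskip

\noindent\textbf{Markov-Bernstein-Nikolskii Type Inequalities.}
Univariate limit relations between sharp constants are due to Gorbachev \cite{Go05}, Levin and Lubinsky \cite{LL}, Ganzburg and Tikhonov \cite{GT}, and Ganzburg \cite{G17}. Dai, Gorbachev, and Tikhonov \cite{DGT} treated the sphere for $N=0$. The history is surveyed in \cite{GoS}. The main results of \cite{G2} are the relation
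\begin{equation}\label{E1.1}
\lim_{n\to\iy}n^{-2N-m/p}\,\C_0\bigl(\PP_{n,m},L_p(\BB^m),\Delta^N\bigr)
=\C\bigl(E_{1,m},L_p(\R^m),\Delta^N\bigr),\qquad p\in[1,\iy],
\end{equation}
its analogue on the sphere, and the two univariate theorems behind them, which give the asymptotics of $A_n(\nu)$ and $G_n(\nu)$ for $p\in(0,\iy]$.

In \cite{G2} the two univariate theorems are proved separately. The lower bounds use Bernstein's theorem on approximation on expanding intervals and Markov-type inequalities. The upper bounds use a weighted Bari-type inequality, coefficient estimates, and a limit of extremal polynomials. The later extensions \cite{G3,G6} follow the same scheme. We need none of these tools. Instead we pass between trigonometric polynomials and entire functions by two explicit maps, neither of which increases the norm. One is multiplication by $(\sin 2t/(2t))^k$, and the other is the same multiplication followed by periodization.

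Maps of this kind are well known. The periodization is Levitan's construction \cite{Le}, in the form used by H\"ormander \cite{H}. Gorbachev \cite{Go05} and Gorbachev and Martyanov \cite{GM18,GM19} used the Fej\'er kernel to compare unweighted constants. The work closest to ours is their paper \cite{GM20} (see also \cite{GoS}), which gives explicit two-sided bounds for the Gegenbauer weight and $N=0$. In particular, for $N=0$ and $p\ge1$ the remainder in Theorem \ref{T3.2} is already known. Related constants with $N\ge1$ are studied in \cite{GM20b}, and multiplication by the Fej\'er kernel is applied to best approximation with a periodic Jacobi weight in \cite{Go26}.

Our contribution is to make this method prove all the relations at once. A single kernel with zeros of high order serves both directions, both weights, and every $p>0$. It also controls the Taylor coefficients at the origin, so a differential operator matters only through its value on $t^{2N}$.

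Section \ref{S2} reduces the multivariate constants to univariate ones, and Section \ref{S3} states the limit relations. The key two-sided inequality \eqref{E4.6} is proved in Section \ref{S4}. Two substitutions in Section \ref{S5} finish the proof. Apart from textbook analysis, we quote only the classical inequality \eqref{E4.2}.

\section{Invariance Relations}\label{S2}
\noindent
The following identities are derived in \cite[Sect. 3]{G2} from general invariance theorems, which we neither use nor reprove. Ordinary spherical means are enough.

\begin{proposition}\label{P2.1}
Let $p\in[1,\iy]$ and $N\in\Z_+$.

\textup{(a)} If $m\ge1$ and $\nu=m/2-1$, then
\begin{gather*}
\C_0\bigl(\PP_{n,m},L_p(\BB^m),\Delta^N\bigr)=(2/\omega_m)^{1/p}A_n(\nu),\\
\C\bigl(E_{1,m},L_p(\R^m),\Delta^N\bigr)=\C_0\bigl(E_{1,m},L_p(\R^m),\Delta^N\bigr)=(2/\omega_m)^{1/p}\LL(\nu).
\end{gather*}

\textup{(b)} If $m\ge2$, $\nu=(m-3)/2$, and $a\in S^{m-1}$, then
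\[
\C\bigl(\PP_{n,m},L_p(S^{m-1}),\bde^N\bigr)=\C_a\bigl(\PP_{n,m},L_p(S^{m-1}),\bde^N\bigr)=\omega_{m-1}^{-1/p}\,G_n(\nu).
\]
\end{proposition}

\begin{proof}
Translations of $\R^m$ and rotations of $S^{m-1}$ preserve the respective classes and norms and commute with the operators. So on these two sets $\C_a$ does not depend on $a$ and equals $\C$.

(a) Put $\tilde f(t):=\omega_m^{-1}\int_{S^{m-1}}f(t\xi)\,dS(\xi)$. This mean maps $\PP_{n,m}$ into $\PP_{n,1,e}$ and $E_{1,m}$ into $E_{1,1,e}$. Conversely, $g(t)=\sum c_jt^{2j}$ is the mean of the radial function $\sum c_j(z_1^2+\dots+z_m^2)^j$, whose degree or type is at most that of $g$.

In polar coordinates $\Delta=Be_\nu+r^{-2}\bde$, and the last term, absent for $m=1$, has mean zero. Hence $\widetilde{\Delta f}=Be_\nu\tilde f$ and $\Delta^Nf(0)=Be_\nu^N\tilde f(0)$. By H\"older's inequality, for $M=1$ or $M=\iy$,
\[
(\omega_m/2)^{1/p}\,\|\tilde f\|_{L_{p,|t|^{m-1}}((-M,M))}\le\|f\|_{L_p(\{|x|<M\})},
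\]
with equality for radial $f$. This proves (a).

(b) Take $a=(0,\ldots,0,1)$, and write $x=(\sqrt{1-u^2}\,\xi,u)$ with $\xi\in S^{m-2}$. Let $\tilde P(u)$ be the mean of $P(x)$ over $\xi$. Terms of odd degree in $\xi$ drop out, so $\tilde P\in\PP_{n,1}$ for $P\in\PP_{n,m}$. Every $R\in\PP_{n,1}$ is the mean of $R(x_m)$. In these coordinates
\[
dS(x)=(1-u^2)^\nu\,du\,dS(\xi),\qquad \bde=Ge_{\nu+1/2}+(1-u^2)^{-1}\bde_\xi,
\]
and the last term, absent for $m=2$, has mean zero. As before, $\bde^NP(a)=Ge_{\nu+1/2}^N\tilde P(1)$ and
$\omega_{m-1}^{1/p}\|\tilde P\|_{L_{p,(1-u^2)^\nu}([-1,1])}\le\|P\|_{L_p(S^{m-1})}$, with equality for $P=R(x_m)$.
\end{proof}

\section{Univariate and Multivariate Limit Relations}\label{S3}
\noindent
The four statements below are Theorems 4.1 and 4.3 and Corollaries 4.4 and 4.5 of \cite{G2}, with $O(1/n)$ in place of $o(1)$. Put
\[
\kappa:=2N+(2\nu+2)/p.
\]

\begin{theorem}\label{T3.1}
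Let $\nu\ge-1/2$, $N\in\Z_+$, and $p\in(0,\iy]$. Then $0<\LL(\nu)<\iy$ and
\[
n^{-\kappa}A_n(\nu)=\LL(\nu)+O(1/n),\qquad n\to\iy.
\]
Moreover, some $f_0\in E_{1,1,e}$ with $\|f_0\|_{L_{p,|t|^{2\nu+1}}(\R)}=1$ satisfies $|Be_\nu^Nf_0(0)|=\LL(\nu)$.
\end{theorem}

\begin{theorem}\label{T3.2}
Under the same assumptions and with the same $f_0$,
\[
n^{-\kappa}G_n(\nu)=2^{1/p}\LL(\nu)+O(1/n)=2^{1/p}|Be_\nu^Nf_0(0)|+O(1/n),\qquad n\to\iy.
\]
\end{theorem}

\noindent
Both theorems are proved in Section \ref{S5}. They have the following multivariate consequences.

\begin{corollary}\label{C3.3}
For $m\ge1$, $N\in\Z_+$, and $p\in[1,\iy]$,
\[
n^{-2N-m/p}\,\C_0\bigl(\PP_{n,m},L_p(\BB^m),\Delta^N\bigr)=\C\bigl(E_{1,m},L_p(\R^m),\Delta^N\bigr)+O(1/n).
\]
On the right, $\C$ can be replaced by $\C_0$. In particular, \eqref{E1.1} holds.
\end{corollary}

\begin{proof}
Combine Proposition \ref{P2.1}(a) with Theorem \ref{T3.1} for $\nu=m/2-1$.
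\end{proof}

\begin{corollary}\label{C3.4}
For $m\ge2$, $N\in\Z_+$, and $p\in[1,\iy]$,
\[
n^{-2N-(m-1)/p}\,\C\bigl(\PP_{n,m},L_p(S^{m-1}),\bde^N\bigr)=\C\bigl(E_{1,m-1},L_p(\R^{m-1}),\Delta^N\bigr)+O(1/n).
\]
Here $\C$ can be replaced by $\C_a$, $a\in S^{m-1}$, on the left and by $\C_0$ on the right.
\end{corollary}

\begin{proof}
By Proposition \ref{P2.1}(b) and Theorem \ref{T3.2} for $\nu=(m-3)/2$, the left side is $(2/\omega_{m-1})^{1/p}\LL(\nu)+O(1/n)$. Now use Proposition \ref{P2.1}(a) in dimension $m-1$.
\end{proof}

\begin{remark}
In the arXiv text of \cite[Corollary 4.5]{G2} the right side has dimension $m$. This is a misprint, since the proof there gives $m-1$, as does \cite{DGT}. For example, if $m=p=2$ and $N=0$, the left side equals $((2n+1)/(2\pi n))^{1/2}$, while the constants for $\R$ and $\R^2$ are $\pi^{-1/2}$ and $(4\pi)^{-1/2}$. The same example shows that the order $1/n$ cannot be improved in general.
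\end{remark}

\begin{remark}
The last assertion of \cite[Theorem 4.1]{G2} is printed with $\|Be_\nu^Nf_0\|_{L_\iy(\R)}$ in place of $|Be_\nu^Nf_0(0)|$. That version follows too. For our $f_0$, the ratio $\|Be_\nu^Nf_0\|_{L_\iy(\R)}/\|f_0\|_{L_{p,|t|^{2\nu+1}}(\R)}$ is at least $\LL(\nu)$. It is finite, because all derivatives of $f_0$ are bounded on $\R$ by Lemma \ref{L4.1} and Cauchy's estimates. Replacing $f_0(t)$ by $f_0(\tau t)$, $0<\tau\le1$, multiplies the ratio by $\tau^\kappa$. If $\kappa>0$, a suitable $\tau$ makes it equal to $\LL(\nu)$. If $\kappa=0$, both numbers are $1$.
\end{remark}

\section{Properties of Entire Functions and Trigonometric Polynomials}\label{S4}
\noindent
Fix $\nu\ge-1/2$, $N\in\Z_+$, $p\in(0,\iy]$, and one more parameter $\g\ge0$. Put
\[
\al:=2\nu+1\ge0,\qquad I:=[-\pi/2,\pi/2],\qquad w(t):=|\sin t|^\al|\cos t|^\g.
\]
We compare the following two spaces:
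\begin{align*}
X_\sa&:=\{f\in E_{\sa,1,e}:\|f\|<\iy\},&\|f\|&:=\|f\|_{L_{p,|t|^\al}(\R)},\\
\TT_n&:=\operatorname{span}\{\cos 2lt:\ l\in\Z_+,\ 2l\le n\},&\|T\|_w&:=\|T\|_{L_{p,w}(I)}.
\end{align*}
The elements of $X_\sa$ are exactly the dilations
\begin{equation}\label{E4.1}
f(t)=h(\sa t),\quad h\in X_1,\qquad\text{and then}\quad \|f\|=\sa^{-(\al+1)/p}\|h\|.
\end{equation}

We recall that every $h\in E_{1,1}\cap L_p(\R)$ satisfies
\begin{equation}\label{E4.2}
|h(x+iy)|\le C_0\,e^{|y|}\,\|h\|_{L_p(\R)},\qquad C_0=C_0(p).
\end{equation}
For $p=\iy$ this is \cite[Theorem 6.2.4]{B}. For $p<\iy$ it follows from the Plancherel-P\'olya inequality $\int_\R|h(x+iy)|^pdx\le e^{p|y|}\int_\R|h(x)|^pdx$ \cite[Theorem 6.7.1]{B} by averaging the subharmonic function $|h|^p$ over a disk of radius $1$.

\begin{lemma}\label{L4.1}
For $h\in X_1$ we have $|h(x+iy)|\le Ce^{|y|}\|h\|$, and hence $|h^{(l)}(0)|\le C\,l!\,\|h\|$ for $l\in\Z_+$, with constants independent of $h$.
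\end{lemma}

\begin{proof}
By \eqref{E4.2} it suffices to show that $\|h\|_{L_p(\R)}\le C\|h\|$ for $p<\iy$. Since $\al\ge0$, we have $h\in L_p(\R)$. Splitting the integral at $|t|=\vep$ and using \eqref{E4.2}, we get
\[
\|h\|_{L_p(\R)}^p\le2\vep\,C_0^p\,\|h\|_{L_p(\R)}^p+\vep^{-\al}\|h\|^p.
\]
Take $\vep=C_0^{-p}/4$. The bound for the derivatives is Cauchy's estimate.
\end{proof}

Next we introduce the two maps. Fix an integer $k\ge2N+2$ with $kp\ge\al+\g+2$, and put
\[
\vphi(z):=\left(\frac{\sin2z}{2z}\right)^k.
\]

\begin{lemma}\label{L4.2}
Let $n>2k$.

\textup{(a)} If $T\in\TT_n$, then $\vphi T\in X_{n+2k}$ and $\|\vphi T\|\le\|T\|_w$.

\textup{(b)} If $f\in X_{n-2k}$, then $T(z):=\sum_{j\in\Z}(\vphi f)(z+\pi j)$ belongs to $\TT_n$. Moreover, $\|T\|_w\le\|f\|$, and $T(t)-\vphi(t)f(t)=O(t^k)$ as $t\to0$.
\end{lemma}

\begin{proof}
For $t\in I\setminus\{0\}$ put $s_j:=|\sin t|/|t+\pi j|$. The partial fraction expansion of $1/\sin^2t$ and the double angle formula give
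\begin{equation}\label{E4.3}
\sum_{j\in\Z}s_j^2=1,\qquad 0<s_j\le1,\qquad|\vphi(t+\pi j)|=|\cos t|^ks_j^k.
\end{equation}

(a) The function $\vphi T$ is even and entire, of type at most $n+2k$. For $p=\iy$ use $|\vphi|\le1$ on $\R$. For $p<\iy$, the periodicity of $T$ and \eqref{E4.3} give
\[
\|\vphi T\|^p=\int_I|T(t)|^p\,|\sin t|^\al|\cos t|^{kp}\sum_{j\in\Z}s_j^{kp-\al}\,dt\le\|T\|_w^p,
\]
because $kp-\al\ge2$ and $kp\ge\g$.

(b) By Lemma \ref{L4.1} and \eqref{E4.1}, $|(\vphi f)(x+iy)|\le C(f)\,e^{n|y|}(1+|x|)^{-2}$. So the series converges locally uniformly to an even $\pi$-periodic entire function $T$, and $T(x+iy)=O(e^{n|y|})$. By Cauchy's theorem the Fourier coefficient
\[
c_l=\frac1\pi\int_IT(x+iy)\,e^{-2il(x+iy)}\,dx=O\bigl(e^{n|y|+2ly}\bigr)
\]
does not depend on $y$. Letting $ly\to-\iy$, we see that $c_l=0$ for $2|l|>n$. Thus $T\in\TT_n$.

By \eqref{E4.3}, $\sum_j|\vphi(t+\pi j)|\le1$, so $|T(t)|\le\sup_j|f(t+\pi j)|$. This proves the norm bound for $p=\iy$. For $p<\iy$ we also use $w(t)\le|\sin t|^\al\le|t+\pi j|^\al$ and obtain
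\[
\|T\|_w^p\le\int_I\sum_{j\in\Z}|f(t+\pi j)|^p\,|t+\pi j|^\al\,dt=\|f\|^p.
\]
Finally, each term of the series with $j\ne0$ has a zero of order at least $k$ at the origin.
\end{proof}

It remains to describe the functionals. Since $Be_\nu t^{2j}=2j(2j+2\nu)t^{2j-2}$, an even function $h$ analytic near $0$ satisfies
\begin{equation}\label{E4.4}
Be_\nu^Nh(0)=b\,\frac{h^{(2N)}(0)}{(2N)!},\qquad b:=\prod_{j=1}^N2j(2j+2\nu)>0.
\end{equation}
Call a linear functional $\Lambda$ on such functions \emph{admissible} if
\[
\Lambda(h)=bc\qquad\text{whenever}\qquad h(t)=ct^{2N}+O(t^{2N+2}),\quad c\in\CC.
\]
By Taylor's formula, an admissible functional has the form
$\Lambda(h)=Be_\nu^Nh(0)+\sum_{j<N}a_jh^{(2j)}(0)$ with fixed numbers $a_j$. Put
\[
M_n(\Lambda):=\sup_{T\in\TT_n\setminus\{0\}}\frac{|\Lambda(T)|}{\|T\|_w},\qquad
K_\sa(\Lambda):=\sup_{f\in X_\sa\setminus\{0\}}\frac{|\Lambda(f)|}{\|f\|}.
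\]

\begin{lemma}\label{L4.3}
We have $0<\LL(\nu)<\iy$, and $n^{-\kappa}M_n(\Lambda)=\LL(\nu)+O(1/n)$ for every admissible $\Lambda$.
\end{lemma}

\begin{proof}
The constant $\LL(\nu)$ is finite by \eqref{E4.4} and Lemma \ref{L4.1}. It is positive because $t^{2N-q}\sin^q(t/q)\in X_1$ for a large integer $q$.

For $f$ and $h$ as in \eqref{E4.1} and $\sa\ge1$, Lemma \ref{L4.1} gives
$\sa^{-2N}\Lambda(f)=Be_\nu^Nh(0)+O(\sa^{-2}\|h\|)$, uniformly in $h$. Hence, for every admissible $\Lambda$,
\begin{equation}\label{E4.5}
\sa^{-\kappa}K_\sa(\Lambda)=\LL(\nu)+O(\sa^{-2}).
\end{equation}
Since $\vphi$ is even and $\vphi(0)=1$, the functionals $\Lambda_+(h):=\Lambda(\vphi h)$ and $\Lambda_-(h):=\Lambda(h/\vphi)$ are admissible as well. We claim that
\begin{equation}\label{E4.6}
K_{n-2k}(\Lambda_+)\le M_n(\Lambda)\le K_{n+2k}(\Lambda_-),\qquad n>2k.
\end{equation}
If $T\in\TT_n$, then Lemma \ref{L4.2}(a) gives
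\[
|\Lambda(T)|=|\Lambda_-(\vphi T)|\le K_{n+2k}(\Lambda_-)\,\|T\|_w.
\]
If $f\in X_{n-2k}$ and $T$ is the polynomial from Lemma \ref{L4.2}(b), then $\Lambda(T-\vphi f)=0$ because $k\ge2N+2$. So
\[
|\Lambda_+(f)|=|\Lambda(T)|\le M_n(\Lambda)\,\|f\|.
\]
This proves \eqref{E4.6}. Applying \eqref{E4.5} to $\Lambda_+$ and $\Lambda_-$ completes the proof.
\end{proof}

\section{Proofs of Theorems \ref{T3.1} and \ref{T3.2}}\label{S5}

\begin{proof}[Proof of Theorem \ref{T3.1}]
Take $\g=1$. The substitution $T(t)=P(\sin t)$ maps $\PP_{n,1,e}$ onto $\TT_n$, and $\|P\|_{L_{p,|t|^\al}([-1,1])}=\|T\|_w$. Also $Be_\nu^NP(0)=\Lambda(T)$, where $\Lambda(h):=Be_\nu^N(h\circ\arcsin)(0)$. This functional is admissible by \eqref{E4.4}, since $\arcsin t=t+O(t^3)$. Thus $A_n(\nu)=M_n(\Lambda)$, and Lemma \ref{L4.3} gives the asymptotic formula.

To find $f_0$, choose $h_i\in X_1$ with $\|h_i\|=1$ and $|Be_\nu^Nh_i(0)|\to\LL(\nu)$. By Lemma \ref{L4.1} and Montel's theorem, a subsequence converges locally uniformly to some $f_0\in E_{1,1,e}$. Then $|Be_\nu^Nf_0(0)|=\LL(\nu)>0$ by \eqref{E4.4}, and $\|f_0\|\le1$ by Fatou's lemma (directly if $p=\iy$). The definition of $\LL(\nu)$ forces $\|f_0\|=1$.
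\end{proof}

\begin{proof}[Proof of Theorem \ref{T3.2}]
Take $\g=\al$. The substitution $T(t)=R(\cos2t)$ maps $\PP_{n,1}$ onto $\TT_{2n}$. Changing variables, we get
\begin{gather*}
\|R\|_{L_{p,(1-u^2)^\nu}([-1,1])}=2^{\al/p}\|T\|_w,\\
4\,(Ge_{\nu+1/2}R)(\cos2t)=DT(t):=T''(t)+2\al\cot(2t)\,T'(t).
\end{gather*}
Since $2\al\cot2t=\al/t+O(t)$, for $j\ge1$ the operator $D$ sends an even analytic function $ct^{2j}+O(t^{2j+2})$ to an even analytic function $2j(2j+2\nu)\,ct^{2j-2}+O(t^{2j})$. So $\Lambda(h):=D^Nh(0)$ is admissible. By Lemma \ref{L4.3} and the identity $2^\kappa=4^N2^{(\al+1)/p}$,
\[
G_n(\nu)=4^{-N}2^{-\al/p}M_{2n}(\Lambda)=2^{1/p}\,n^\kappa\bigl(\LL(\nu)+O(1/n)\bigr).\qedhere
\]
\end{proof}

\end{document}
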